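# Finite canonization by one greedy construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the canonization theorem of Erdős and Rado, for all $n,m$ there is a least number $ER(n;m)$ with the following property. For any function on the $n$-subsets of an ordered set of that size, there are $m$ points among which two $n$-sets have the same value exactly when they agree in a certain fixed set of coordinates.

Shelah bounded $ER(n;m)$ by $n-1$ exponentiations of a polynomial in $m$, and fewer do not suffice. We give a short proof of his bound, consisting of one greedy construction applied $n$ times. It also lowers the degree of the polynomial.

## §0 Introduction

General background can be found in [GrRoSp]. Our proof uses no outside result, not even Ramsey's theorem.

Let $f$ be a function on the $k$-subsets of a set of integers, and let $v\subseteq\{1,\dots,k\}$. Call $f$ *$v$-canonical on $A$* if, for all $i_1<\dots<i_k$ and $j_1<\dots<j_k$ in $A$,

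$$f(\{i_1,\dots,i_k\})=f(\{j_1,\dots,j_k\})\iff i_\ell=j_\ell\ \text{ for all }\ell\in v .$$

Call it *canonical on $A$* if this holds for some $v$. Erdős and Rado [ErRa50] showed that every function on the $n$-subsets of a large enough set is canonical on some set of size $m$. The least sufficient size is $ER(n;m)$.

Put $\beth_0(x)=x$ and $\beth_{\ell+1}(x)=2^{\beth_\ell(x)}$. For fixed $n\ge2$ and large $m$ the following bounds are known, with positive constants depending on $n$.

1. Lefmann and Rödl [LeRo95] proved $ER(n;m)\ge\beth_{n-1}(cm^2)$ and $ER(2;m)\le 2^{c'm^2\log m}$. For $n\ge 3$ their upper bound has $n$ exponentiations.
2. Shelah [Sh96] proved $ER(n;m)\le\beth_{n-1}(cm^{8(2n-1)})$. By 1, the number of exponentiations is optimal.
3. Reiher, Rödl, Sales, Sames and Schacht [RRSSS] reproved this with exponent $6n$, as an application of a lemma from their work on canonical orderings of edges.

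We obtain the exponent $4n+3$. A small change, given in 1.7, replaces $m^{4n+3}$ by $m^{2n+1}\log m$.

Shelah's proof has four parts:

- a ramification tree;
- an induction controlling pairs of tuples that differ in one place;
- a separate treatment of functions of one variable;
- a random choice, which passes from those special pairs to all pairs.

Here the induction hypothesis already gives full canonicity, so the special pairs and the random choice are not needed. The induction starts from functions of no variables, and the step to one variable is an instance of the general step. All the combinatorics is in Claim 1.4.

Several ingredients are borrowed. Choosing points from a shrinking reservoir goes back to [ErRa52]. Passing to a popular colour when there is one is the method of [LeRo95]. Carrying along functions $h$ that record where a behaviour switches is Shelah's idea. The way we read off the canonicity of $f$ from that of a function with one variable fewer follows Mileti's proof of the infinite theorem [Mi08]; see [Ga13] for finite versions of that proof. What we add is the induction hypothesis 1.2 and a single procedure that reduces $f$ and the $h$'s together. We know the argument in 3 only from the account in the introduction of [RRSSS], so individual steps may have counterparts there.

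## §1 The canonization lemma

**Notation.** $X$ is a finite set of positive integers, $[X]^k$ is the set of its $k$-subsets, and $\mathbb N=\{0,1,2,\dots\}$. We write $u<x$ if every member of the set $u$ is less than $x$, which is true when $u=\emptyset$. In that case $ux$ denotes $u\cup\{x\}$. For sets, $B<V$ means that $B<x$ for all $x\in V$. Logarithms are to base 2.

**1.1 Lemma (Canonization).** *For every $n\ge1$ there is a constant $c$, computable from $n$, such that the following holds for every $m\ge1$. If $|X|\ge\beth_{n-1}(cm^{4n+3})$, then every function with domain $[X]^n$ is canonical on some $A\in[X]^m$.*

Since $4n+3\le 8(2n-1)$, this contains Lemma 1.1 of [Sh96].

**Explanation.** To pass from $k$ variables to $k-1$, we build a set $B$ of size $M$ with the following property. For each $u\in[B]^{k-1}$, as $x$ increases through $B$, the values $f(ux)$ are at first new and afterwards constant. The place of the switch is a function of $u$, which we call a *threshold*. We need a subset in which either every $x$ comes before the switch or every $x$ comes after it, so thresholds become part of the induction hypothesis. The same construction reduces a threshold on $k$-sets to a threshold on $(k-1)$-sets.

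The construction pays a factor polynomial in $M$ at most $nM^{2k-2}$ times. This is one exponentiation when $k\ge2$, but only a power when $k=1$. That is why $n$ steps cost $n-1$ exponentiations.

From now on $n$ and $m$ are fixed.

**1.2 Definition.** 1) A function $h:[X]^k\to\mathbb N$ is *decided on* $A\subseteq X$ if the truth value of "$y\le h(w)$" is the same for all $w\in[A]^k$ and $y\in A$ with $w<y$.

2) For $0\le k\le n$, let $P_k(N)$ be the following statement. Whenever $|X|\ge N$, $f$ is a function on $[X]^k$, and $h_1,\dots,h_{n-k}:[X]^k\to\mathbb N$, there is $A\in[X]^m$ on which $f$ is canonical and every $h_j$ is decided.

Thus $P_n(N)$ says that $ER(n;m)\le N$.

**1.3 Claim.** *$P_0((n+1)m)$ holds.*

*Proof.* A function on $[X]^0=\{\emptyset\}$ is canonical on every set. The numbers $h_1(\emptyset),\dots,h_n(\emptyset)$ cut $X$ into at most $n+1$ intervals, on each of which every $h_j$ is decided. One of these intervals has at least $m$ members. $\square_{1.3}$

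**1.4 Claim.** *Assume $1\le k\le n$, $M\ge2$ and $P_{k-1}(M)$. Then $P_k(4MK^t)$ holds, where*

$$K=2nM^{2k},\qquad t=nM^{2k-2}.$$

*Proof.* Let $X,f,h_1,\dots,h_{n-k}$ be given, with $|X|\ge4MK^t$.

*The construction.* We maintain subsets $B<V$ of $X$, starting with $B=\emptyset$ and $V=X$. The set $B$ only grows and $V$ only shrinks. For distinct $u,u'\in[B]^{k-1}$ and $1\le j\le n-k$, consider these *requirements* on $V$:

- $R_0(u)$: $\ f(ux)=f(uy)$ for all $x,y\in V$.
- $R_j(u)$: $\ y\le h_j(ux)$ for all $x,y\in V$.
- $R(u,u')$: the truth value of $f(ux)=f(u'x)$ is the same for all $x\in V$.

Each requirement passes to subsets, so once it holds it holds from then on. While $|B|<M$, make one of the following moves.

**Shrink.** If some requirement fails for $V$ but holds for a set $W\subseteq V$ with $|W|\ge|V|/K$, replace $V$ by $W$.

**Pick.** Otherwise, let $I$ consist of the $\lfloor |V|/M\rfloor$ least members of $V$. Choose $x\in I$ such that, for all $u\in[B]^{k-1}$ and $1\le j\le n-k$:

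- $(\alpha)$ if $R_0(u)$ fails, then $f(ux)\ne f(w)$ for every $w\in[B]^k$;
- $(\beta)$ if $R_j(u)$ fails, then $h_j(ux)<\max I$.

Then add $x$ to $B$ and replace $V$ by $V\setminus I$.

We use three facts about this process.

$(*)_1$ *There are at most $t$ shrinks, and $|V|\ge M$ throughout.*

With $a=\binom{|B|}{k-1}\le M^{k-1}$, the number of requirements is $(n-k+1)a+\binom a2\le na^2\le t$. Every shrink satisfies a new one. There are at most $M$ picks, and each keeps at least the fraction $1-1/M$ of $V$. Hence

$$|V|\ \ge\ |X|\,K^{-t}(1-1/M)^M\ \ge\ |X|\,K^{-t}/4\ \ge\ M .$$

$(*)_2$ *When no shrink is possible, a suitable $x$ exists.*

If $R_0(u)$ fails and $w\in[B]^k$, then $R_0(u)$ holds for the set $\{x\in V: f(ux)=f(w)\}$. If $R_j(u)$ fails, where $j\ge1$, then it holds for the set $\{x\in I: h_j(ux)\ge\max I\}$. As no shrink is possible, each of these sets has fewer than $|V|/K$ members. There are at most $M^{k-1}(M^k+n-k)\le nM^{2k-1}$ such sets, so their union has fewer than $|V|/(2M)$ members. But $|I|\ge|V|/(2M)$, because $|V|\ge M$. Any $x\in I$ outside the union satisfies $(\alpha)$ and $(\beta)$.

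$(*)_3$ *At every pick, all the requirements $R(u,u')$ hold.*

Indeed, one of the two truth values occurs on at least half of $V$, and $K\ge2$. So a failure of $R(u,u')$ would allow a shrink.

*Dropping a variable.* By $(*)_1$ and $(*)_2$ the process ends with $|B|=M$ and $V\neq\emptyset$. From now on $B$ is the final set; its members were picked in increasing order. Fix $z$ in the final $V$, so that $z$ belonged to $V$ at all times.

For $u\in[B]^{k-1}$, $x\in B$ with $u<x$, and $0\le j\le n-k$, call the pair $(u,x)$ *$j$-early* if $R_j(u)$ failed at the moment when $x$ was chosen. Otherwise call it *$j$-late*. Define functions on $[B]^{k-1}$ by

$$f'(u)=f(uz),\qquad h'_j(u)=\max\{x:(u,x)\text{ is $j$-early}\},$$

where $\max\emptyset=0$. Since a requirement that holds continues to hold, $(u,x)$ is $j$-early if and only if $x\le h'_j(u)$.

There are $n-(k-1)$ functions $h'_0,\dots,h'_{n-k}$, so we can apply $P_{k-1}(M)$ to them and to $f'$. We get $A\in[B]^m$ on which $f'$ is $v$-canonical, for some $v\subseteq\{1,\dots,k-1\}$, and on which every $h'_j$ is decided. The latter means:

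$(*)_4$ *For each $j$, either all pairs $(u,x)$ from $A$ are $j$-early, or all are $j$-late.*

We check that $A$ is as required.

*Each $h_j$ is decided on $A$.* Let $j\ge1$, and take $u\in[A]^{k-1}$ and $x,y\in A$ with $u<x<y$. When $x$ was chosen, we had $x\in I$ and $y\in V\setminus I$. If $(u,x)$ is $j$-late, then $R_j(u)$ gives $y\le h_j(ux)$. If it is $j$-early, then $(\beta)$ gives $h_j(ux)<\max I<y$. Now use $(*)_4$.

*The function $f$ is canonical on $A$.* If all pairs from $A$ are $0$-late, then $R_0(u)$ gives $f(ux)=f(uz)=f'(u)$ for each of them. So $f$ is $v$-canonical on $A$.

Otherwise all pairs from $A$ are $0$-early. Take $ux,u'x'\in[A]^k$, where without loss of generality $x'\le x$. If $x'<x$, then all members of $u'x'$ were picked before $x$, so $f(ux)\ne f(u'x')$ by $(\alpha)$. If $x'=x$, then $(*)_3$ shows that $f(ux)=f(u'x)$ is equivalent to $f(uz)=f(u'z)$; for $u=u'$ this is trivial. Altogether,

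$$f(ux)=f(u'x')\iff x=x'\ \text{ and }\ f'(u)=f'(u').$$

So $f$ is $(v\cup\{k\})$-canonical on $A$. $\square_{1.4}$

Only arithmetic remains.

**1.5 Observation.** *For integers $\ell,d\ge1$ and real $x\ge1$, we have $\beth_\ell(x)^d\le\beth_\ell(dx)$.*

*Proof.* For $\ell=1$ the two sides are equal. If the inequality holds for $\ell$, then $y=\beth_\ell(x)\ge2$ satisfies $dy\le y^d\le\beth_\ell(dx)$. Hence $\beth_{\ell+1}(x)^d=2^{dy}\le\beth_{\ell+1}(dx)$. $\square_{1.5}$

**1.6 Proof of Lemma 1.1.** Let $N_0=(n+1)m$, and for $1\le k\le n$ let

$$N_k=4M\,(2nM^{2k})^{nM^{2k-2}},\qquad\text{where } M=N_{k-1}.$$

By 1.3 and 1.4, $P_k(N_k)$ holds for every $k\le n$. In particular $ER(n;m)\le N_n$.

First,

$$N_1=c_1m^{2n+1},\qquad\text{where } c_1=4(2n)^n(n+1)^{2n+1}.$$

This settles the case $n=1$. For $2\le k\le n$ we have $M=N_{k-1}\ge N_1\ge4n^2$, and therefore

$$\log N_k\ \le\ \bigl(2+n(2k+1)M^{2k-2}\bigr)\log M\ \le\ 4n^2M^{2k-2}\log M\ \le\ M^{2k}.$$

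For $k=2$, the bound $4n^2M^2\log M$ and the estimate $\log N_1\le2c_1m$ give

$$N_2\le\beth_1(c_2m^{4n+3}),\qquad\text{where } c_2=8n^2c_1^3.$$

For $k\ge3$, put $c_k=2k\,c_{k-1}$. The bound $M^{2k}$, induction on $k$, and 1.5 give

$$\log N_k\ \le\ \beth_{k-2}(c_{k-1}m^{4n+3})^{2k}\ \le\ \beth_{k-2}(c_km^{4n+3}).$$

So $N_n\le\beth_{n-1}(c_nm^{4n+3})$, and we may take $c=c_n$. $\square_{1.1}$

**1.7 Remark.** For $k\ge2$, Claim 1.4 also holds with $t=nM^{k-1}$. To see this, let $p(u,x)$ be the colexicographically first $u'\in[B]^{k-1}$ with $f(u'x)=f(ux)$. It does not change when $B$ grows, because new sets come after old ones in this order. Replace the requirements $R(u,u')$ by a single requirement for each $u$, namely that $p(u,\cdot)$ be constant on $V$. There are then at most $(n-k+2)M^{k-1}\le nM^{k-1}$ requirements.

Since $p(u,\cdot)$ takes at most $M^{k-1}\le K$ values, the new requirements hold at every pick. They imply $(*)_3$, as $f(ux)=f(u'x)$ if and only if $p(u,x)=p(u',x)$. The rest of the proof is unchanged.

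Now $\log N_2=O_n(N_1\log N_1)$, and 1.6 yields

$$ER(n;m)\le\beth_{n-1}(c\,m^{2n+1}\log m)\qquad(m\ge2),$$

again with $c$ computable from $n$.
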